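\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\cv}{\mathrm{cv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Arbitrary continua as limit sets of\\ unfolding paths in Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the limit sets of unfolding paths in Outer space are, up to homeomorphism, exactly the finite-dimensional continua. Every subcontinuum of a simplex is realized, inside the simplex of length measures of an arational tree, by a greedy path that stays in the thick part. We also show that three is the least rank in which a limit set of arational trees can have more than one point.
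\end{abstract}

\section{Introduction}\label{sec:intro}

Let $F_N$ be the free group of rank $N$, and let $\CV_N$ be the Outer space of Culler and Vogtmann \cite{CV} with its asymmetric Lipschitz metric. Outer space is compactified by actions of $F_N$ on $\R$-trees, much as Teichm\"uller space is compactified by measured foliations. In this analogy folding paths correspond to Teichm\"uller geodesics, and arational trees correspond to minimal filling foliations. Translation lengths decrease under folding, so a folding path converges in its forward direction. Our subject is the backward direction, in which the path is called an \emph{unfolding path}. (Section \ref{sec:background} has the definitions.)

One can build unfolding paths that do not converge by wedging several paths together and varying their relative speeds (compare \cite{HM}), but their limit trees are reducible. Bestvina, Gupta, and Tao \cite{BGT} showed that convergence also fails in the arational case. They constructed an unfolding path in $\CV_7$ whose limit set is the $1$-simplex of length measures on an arational tree. As far as we know, this interval is the only nondegenerate limit set of arational trees in the literature. This leaves open which sets can occur, and in which ranks convergence can fail. We answer both questions.

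\begin{theorem}\label{thm:main}
Let $d\ge1$, let $N=4d+12$, and let $K$ be a nonempty compact connected subset of the standard simplex $\Delta^d$. There are a greedy unfolding path in the thick part of $\CV_N$, a free arational tree $T$, and a projective isomorphism $\iota$ from $\Delta^d$ onto the simplex of length measures on $T$, such that the limit set of the path is $\iota(K)$.
\end{theorem}

A limit set is a nested intersection of continua, and $\partial\CV_N$ has dimension $3N-5$ \cite{GL}. So the rank must grow at least linearly with $d$. Since every $n$-dimensional compact metric space embeds in $\Delta^{2n+1}$, we obtain a classification.

\begin{corollary}
A space is homeomorphic to the limit set of an unfolding path in some Outer space if and only if it is a finite-dimensional metrizable continuum. Every continuum of dimension $n$ is realized in $\CV_{8n+16}$ by a greedy path in the thick part whose limit trees are free and arational.
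\end{corollary}

In rank two the arational trees are dual to the irrational foliations of a punctured torus, and they form a totally disconnected set \cite{CV2}. The range of ranks in the next theorem is therefore optimal.

\begin{theorem}\label{thm:lowrank}
For every $N\ge3$ there is an unfolding path in $\CV_N$ that does not converge and whose limit set consists of free arational trees. For $N=3$ the limit set is a full $1$-simplex of length measures. For $N\ge4$ it is a circle, and the path is greedy.
\end{theorem}

The corresponding questions for surfaces have a longer history. Masur proved that a Teichm\"uller ray with uniquely ergodic vertical foliation converges in Thurston's boundary \cite{Masur1}, and Lenzhen \cite{Lenzhen} found a ray that does not converge. Examples with minimal foliations were given in \cite{LLR} and \cite{CMW}, a circular limit set in \cite{BLMR}, and limit sets of higher dimension in \cite{LMR}. In the hierarchically hyperbolic boundary of Teichm\"uller space, Mousley \cite{Mousley} realized the closure of any path in a $2$-simplex. By Masur's criterion \cite{Masur2}, a Teichm\"uller ray that returns to the thick part at arbitrarily late times converges in Thurston's boundary. Namazi, Pettet, and Reynolds \cite{NPR} observed that in Outer space such recurrence does not force unique ergodicity. Theorem \ref{thm:main} shows that, if the rank may vary, even staying in the thick part for all time puts no restriction on the topology of the limit set.

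\medskip
\noindent\textbf{Strategy for proving Theorem \ref{thm:main}:}
As in \cite{BGT}, we define the path by positive automorphisms and find its limit trees from the folding sequence of the inverse automorphisms. We divide a basis of $F_N$ into $d+3$ blocks of four letters and unfold all blocks at once. A block can be unfolded by either of two words that have the same length but make the inverse grow at different rates. Thus the path keeps returning to the same metric rose, while we are free to choose which block dominates translation lengths. A third word, again of the same length, lets one block run over another. Of the blocks, $d+1$ carry the vertices of the simplex. The other two take turns: while one dominates, the other is rebuilt as a prescribed mixture of the vertices. Arationality comes from a direct cancellation argument, which needs no growth condition on the automorphisms.

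\medskip
Section \ref{sec:background} fixes terminology and describes a family of unfolding paths. Section \ref{sec:acc} shows that their limit trees are arational and reduces the computation of their limit sets to linear algebra. Section \ref{sec:main} proves Theorem \ref{thm:lowrank} and then Theorem \ref{thm:main}, in the more explicit form of Theorem \ref{thm:restated}.

\section{Background}\label{sec:background}

\noindent\textbf{Notation:} For a vector $x$ we write $|x|$ for the $\ell^1$-norm and $\ol x=x/|x|$. Inequalities between vectors or matrices are entrywise. For nonnegative vectors or matrices, $x\approx_\eta y$ means $\exp(-\eta)\,y\le x\le \exp(\eta)\,y$. This relation is preserved when both sides are multiplied by a nonnegative matrix.

\subsection{Outer space and unfolding paths}

Let $\cv_N$ be the space of marked metric graphs of rank $N$. We identify a graph with its universal cover, and a minimal $F_N$-tree $T$ with its translation length function $g\mapsto\|g\|_T$. The closure $\ol{\cv}_N$ is taken among nonzero length functions. Projectivizing gives $\CV_N$ and its compactification $\CV_N\cup\partial\CV_N$. A family of graphs lies \emph{in the thick part} if the ratio of the length of the shortest loop to the volume is bounded away from zero.

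An \emph{unfolding path} is a path $(G_t)_{t\ge0}$ in $\cv_N$ with $\vol(G_t)\to\infty$, together with maps $G_t\to G_{t'}$ for $t\ge t'$ that respect markings and composition and are locally isometric on edges. Two directions at a vertex of $G_t$ are in the same \emph{gate} if they have the same image in $G_0$, and we require at least two gates at every vertex. With $t$ decreasing this is a folding path, and it projects to a Lipschitz geodesic in $\CV_N$. The path is \emph{greedy} if, for each $t>0$ and all small $\epsilon>0$, the graph $G_{t-\epsilon}$ is obtained from $G_t$ by identifying the initial segments of length $\epsilon$ within each gate. See \cite{BF} and \cite[Section 2]{BR}. The \emph{limit set} is the set of accumulation points in $\partial \CV_N$ of the projective classes $[G_t]$ as $t\to\infty$.

We use bounded cancellation in the following form.

\begin{theorem}[Bestvina, Feighn, Handel {\cite[Lemma 3.1]{BFH}}]\label{thm:bcc}
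Let $R\in\cv_N$ and $U\in\ol{\cv}_N$, and let $f\colon\widetilde R\to U$ be equivariant and $1$-Lipschitz. The image of a segment $[x,y]$ lies within distance $\vol(R)$ of $[f(x),f(y)]$.
\end{theorem}

\subsection{Arational trees}

A tree $T\in\ol{\cv}_N\setminus\cv_N$ is \emph{arational} if every nontrivial proper free factor acts freely and discretely on its minimal subtree. The \emph{dual lamination} of $T$ is
\[
L(T)=\bigcap_{\epsilon>0}\ol{\{(g^{-\infty},g^{\infty}) : g\ne1,\ \|g\|_T<\epsilon\}}.
\]
Arational trees have dense orbits, and arationality depends only on $L(T)$ \cite{BR}. For arational $T$ we put $\D(T)=\{U\in\ol{\cv}_N: L(U)=L(T)\}$. The projectivization of $\D(T)$ is the \emph{simplex of length measures} on $T$; see \cite{Guirardel} and \cite[Section 2]{BGT}.

\begin{theorem}[Bestvina, Reynolds {\cite[Corollary 4.3]{BR}}]\label{thm:BR}
If $T$ is arational, $U\in\ol{\cv}_N$, and $L(T)\subseteq L(U)$, then $L(T)=L(U)$.
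\end{theorem}

\begin{theorem}[Coulbois, Hilion, Lustig \cite{CHL}]\label{thm:CHL}
If $T,U\in\ol{\cv}_N$ have dense orbits and $L(T)=L(U)$, then there is an equivariant bijection $\psi\colon T\to U$ such that $y\in[x,z]$ implies $\psi(y)\in[\psi(x),\psi(z)]$.
\end{theorem}

\subsection{Unfolding paths from sequences of words}\label{sec:schemes}

Fix an integer $p\ge3$ and a nonempty finite set $\B$ of \emph{blocks}. Let $F_N$ be free on the alphabet $\A=\B\times\Z/p$. The letter $e=(B,k)$ has \emph{index} $k$, and we set $e_\pm=(B,k\pm1)$. At \emph{step} $n\ge0$, the letters of index $n$ modulo $p$ are \emph{active} and the others are \emph{idle}. A word is \emph{legal} if it is reduced and has no subword of the form $(e\,e_-)^{\pm1}$.

Suppose that for each $n$ and each letter $a$ active at step $n$ we are given a positive word $w_n(a)$ in the idle letters. Let $M_n$ be the $\A\times\A$ matrix obtained from the identity by putting, in position $(a,e)$ for $a$ active and $e$ idle, the number of occurrences of $e$ in $w_n(a)$. It is unipotent, hence invertible. We write $M_{k,n}=M_kM_{k+1}\cdots M_{n-1}$. Given a positive vector $\ell_0\in\R^\A$, we define $\ell_{n+1}=M_n\ell_n$. A vector $u\in\R^\A$ assigns a \emph{$u$-length} to every word, in which $e^{\pm1}$ counts for $u(e)$.

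\begin{definition}
The words $w_n(a)$ and the vector $\ell_0$ form a \emph{scheme} if the following hold.
\begin{enumerate}
\item[(S1)] Each $w_n(a)$ is legal and begins with $a_-^3$.
\item[(S2)] Either every $w_n(a)$ ends with $a_+^3$, or every $w_n(a)$ is a power of $a_-$ with exponent at least $5$.
\item[(S3)] The directed graph on $\A$, with an edge $a\to e$ when $e$ occurs in $w_n(a)$ for infinitely many $n$, is strongly connected.
\item[(S4)] For each $n$, all the words $w_n(a)$ have the same $\ell_n$-length $\tau_n$.
\end{enumerate}
\end{definition}

The diagonal entries of $M_n$ equal $1$. So (S3) implies that, for each $k$,
\begin{equation}\label{eq:positive}
M_k\cdots M_{n-1}\ \text{ and }\ M_{n-1}\cdots M_k\ \text{ are positive matrices for all large } n.
\end{equation}

A scheme determines bases $x_n=(x_n(e))_{e\in\A}$ of $F_N$. Put $x_0(e)=e$. If $e$ is idle at step $n$, put $x_{n+1}(e)=x_n(e)$. If $a$ is active, let $x_{n+1}(a)$ be the word $a\,w_n(a)$ evaluated in the basis $x_n$. A word \emph{at level $n$} is read in the basis $x_n$. To change level we fix the idle letters and substitute
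\[
a\mapsto a\,w_n(a)\quad\text{(level $n+1$ to level $n$)},\qquad
a\mapsto a\,w_n(a)^{-1}\quad\text{(level $n$ to level $n+1$)}.
\]
We write $W_n(g)$ for the cyclically reduced cyclic word of $g$ at level $n$. For $u>0$, we write $R_n(u)$ for the rose whose petals represent the $x_n(e)$ and have lengths $u(e)$.

Now put $t_n=\tau_0+\dots+\tau_{n-1}$. For $t=t_n+s$ with $0\le s\le\tau_n$, define $G_t$ as follows. Start with the subrose of $R_n(\ell_n)$ formed by the idle petals, and call its vertex $o$. For each active $a$, let $\gamma_a$ be the unit speed path in this subrose that spells $w_n(a)$. Attach an oriented edge $E_a$ of length $\ell_n(a)+s$ from $o$ to $\gamma_a(s)$. Mark the graph so that $x_n(a)$ is $E_a$ followed by the reverse of $\gamma_a|_{[0,s]}$. This gives $R_n(\ell_n)$ when $s=0$ and $R_{n+1}(\ell_{n+1})$ when $s=\tau_n$. For $s'\le s$, map $G_{t_n+s}$ to $G_{t_n+s'}$ by the identity on the idle petals, sending $E_a$ to $E_a$ followed by $\gamma_a|_{[s',s]}$. Composing these defines all the maps $G_t\to G_{t'}$.

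\begin{lemma}\label{lem:path}
The family $(G_t)_{t\ge0}$ is an unfolding path. If every $w_n(a)$ ends with $a_+^3$, it is greedy.
\end{lemma}

\begin{proof}
We have $\tau_n\ge\min\ell_0$ and $\vol(G_t)=|\ell_0|+t\,\#\B$. All the maps preserve orientations and lengths of edges, so they are locally isometric on edges. Each vertex has an incoming and an outgoing direction, and these lie in different gates.

Suppose every $w_n(a)$ ends with $a_+^3$. At level $0$, the positive word $x_n(e)$ begins with $e$. Moreover, the words $x_n(e)$ with $e$ idle at step $n$ have distinct last letters. This follows by induction: the idle letters at step $n+1$ are obtained from those at step $n$ by replacing each $a_+$ with $a$, and $x_{n+1}(a)$ ends with $x_n(a_+)$.

So for $0<s\le\tau_n$, a gate of $G_{t_n+s}$ with more than one element consists of one incoming direction of the idle subrose, together with the ends of those $E_a$ for which $\gamma_a$ arrives along that direction at time $s$. Folding every such gate by a small $\epsilon$ gives $G_{t_n+s-\epsilon}$.
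\end{proof}

\section{Accumulation points of unfolding paths}\label{sec:acc}

In this section a scheme is fixed and $(G_t)$ is its unfolding path. We attach a tree $T_v$ to each nonzero vector of the cone
\[
\C=\bigcap_{n\ge0}M_{0,n}\,\R^\A_{\ge0},
\]
which is the cone of length measures of a folding sequence in the sense of \cite{NPR}. Lemma \ref{lem:limitset} says which of these trees lie in the limit set. Lemma \ref{lem:arational} shows that they are free and arational, and Lemma \ref{lem:simplex} shows that they form a whole simplex of length measures.

\begin{lemma}\label{lem:legal}
Rewriting a legal word from level $n$ to level $n+1$ involves no cancellation and gives a legal word.
\end{lemma}

\begin{proof}
The image of a letter is legal by (S1), so it suffices to examine the junction between the images of two adjacent letters. Up to inversion, a legal word of length two has one of three forms.

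For $e^{-1}f$ with $e\ne f$, the junction is unchanged. For $ef$ with $f\ne e_-$, the junction is $ef$ or $e_-^{-1}f$. For $ef^{-1}$ with $e\ne f$, it is one of $ef^{-1}$, $e_-^{-1}f^{-1}$, $ef_-$, $e_-^{-1}f_-$, and here $e_-\ne f_-$. All of these are legal.
\end{proof}

For $v\in\C\setminus\{0\}$ put $v_n=M_{0,n}^{-1}v$. Then $v_n=M_nv_{n+1}$, and each $v_n$ is positive by (\ref{eq:positive}). Let $\alpha_n$ be the sum of $v_n(a)$ over the letters active at step $n$. Idle coordinates do not change in a step, so $|v_n|=\alpha_n+\dots+\alpha_{n+p-1}$, and (S1) gives $\alpha_n\ge3\alpha_{n+p-1}$. Hence
\begin{equation}\label{eq:vol}
|v_n|\to0 .
\end{equation}

The $v_n$-length of the reduced word for $g$ at level $n$ is nonincreasing in $n$. Call its limit $\delta(g)$. The pseudometric $\delta(g^{-1}g')$ on $F_N$ is a limit of tree metrics, so it is $0$-hyperbolic. It is therefore induced by the orbit of a point $o$ in an $\R$-tree $T_v$ spanned by that orbit. We have
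\begin{equation}\label{eq:Tv}
\|g\|_{T_v}=\max\{0,\delta(g^2)-\delta(g)\}=\lim_{n\to\infty}\|g\|_{R_n(v_n)}.
\end{equation}

Say that a tree $U$ \emph{realizes $u$ at level $n$} if it has a point $o$ such that, whenever $g$ is a legal word at level $n$, the distance from $o$ to $go$ is the $u$-length of that word. By Lemma \ref{lem:legal}, $U$ then realizes $M_{k,n}u$ at each level $k\le n$. The same lemma shows that $T_v$ realizes $v_n$ at level $n$.

Powers of a letter are legal, so $\|x_n(e)\|_{T_v}=v_n(e)$ and $[o,x_n(e)o]$ lies in the axis of $x_n(e)$. Thus $T_v$ is minimal, and it belongs to $\ol{\cv}_N\setminus\cv_N$ by (\ref{eq:vol}) and (\ref{eq:Tv}). The map $v\mapsto\|\cdot\|_{T_v}$ is linear by (\ref{eq:Tv}), and it is injective because $\|e\|_{T_v}=v(e)$.

\begin{lemma}\label{lem:approx}
Suppose $U\in\ol{\cv}_N$ realizes $u>0$ at level $n$. If $g$ has word length $|g|$ at level $0$, then
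\[
0\le\|g\|_{R_n(u)}-\|g\|_U\le2|g|\,|u|.
\]
\end{lemma}

\begin{proof}
The orbit map extends to an equivariant $1$-Lipschitz map from the universal cover of $R_n(u)$ to $U$ that is isometric on legal paths. This gives the first inequality. By Lemma \ref{lem:legal} and induction, $W_n(g)$ is a concatenation of at most $|g|$ legal words. So $r$ periods of the axis of $g$ consist of at most $r|g|$ legal segments. By Theorem \ref{thm:bcc}, the images of the two endpoints are at distance at least $r\|g\|_{R_n(u)}-2r|g||u|$. Divide by $r$ and let $r\to\infty$.
\end{proof}

For $t=t_n+s$ with $0\le s<\tau_n$, let $u(t)$ be obtained from $\ell_n$ by adding $2s$ to each active coordinate, and put
\[
P(t)=M_{0,n}\,u(t).
\]

\begin{lemma}\label{lem:limitset}
The limit set of $(G_t)$ is the set of $[T_v]$ such that $v$ is an accumulation point of $\ol{P(t)}$ as $t\to\infty$.
\end{lemma}

\begin{proof}
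We first check that $G_t$ realizes $u(t)$ at level $n$. This is clear when $s=0$. When $s>0$, each letter $e$ is represented by an immersed path of length $u(t)(e)$ from $o$ to $o$. Among these paths and their reverses, the only pairs with a common initial direction are $a^{-1}$ and $a_-$, for $a$ active. So legal words give immersed paths.

Now take times tending to infinity along which $\ol{P(t)}$ converges to some $v$. The cones defining $\C$ are closed and nested, so $v\in\C$. Fix $k$. The rescaled graph $G_t/|P(t)|$ realizes $M_{0,k}^{-1}\ol{P(t)}$ at level $k$, and this vector tends to $v_k$. By Lemma \ref{lem:approx}, along these times
\[
\limsup\left|\frac{\|g\|_{G_t}}{|P(t)|}-\|g\|_{R_k(v_k)}\right|\le2|g|\,|v_k| .
\]
Letting $k\to\infty$ and using (\ref{eq:vol}) and (\ref{eq:Tv}), we get $[G_t]\to[T_v]$. Every sequence of times tending to infinity has a subsequence along which $\ol{P(t)}$ converges, so the lemma follows.
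\end{proof}

For the next three lemmas, $H<F_N$ is a finitely generated subgroup of infinite index. The first is an analogue of a property of attracting laminations proved in \cite{BFH}. Its proof uses words of minimal rank, a standard device in the theory of automata and codes (see for instance \cite{BDPRR}).

\begin{lemma}\label{lem:filling}
There is $n_0$ such that, for all $n\ge n_0$, $e\in\A$, and $g\in H$, the positive word $x_n(e)$ is not a subword of $W_0(g)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the core of the Schreier graph of $H\backslash F_N$ in the basis $x_0$. It is finite, and each $W_0(g)$ with $1\ne g\in H$ labels a loop in it. For a positive word $W$, let $I(W)$ and $J(W)$ be the sets of initial and terminal vertices of the paths in $\Gamma$ labeled $W$. Right multiplication by $W$ is a bijection $I(W)\to J(W)$. Call the common cardinality the \emph{rank} of $W$. The rank of a word is at most the rank of any of its subwords.

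Let $\mathcal L$ be the set of subwords of all the $x_n(e)$, and let $r$ be the least rank of a word in $\mathcal L$. By (\ref{eq:positive}) there is $n_0\ge p$ such that $x_n(e)$ has rank $r$ for all $n\ge n_0$ and all $e$. Fix $n\ge n_0$. If $x_n(e)x_n(f)\in\mathcal L$, then this word also has rank $r$, and so
\begin{equation}\label{eq:IJ}
J(x_n(e))=I(x_n(f)).
\end{equation}

Given $e$, let $k\le n$ be the latest step at which $e_+$ is active. Then $x_n(e)=x_k(e)$, and $x_{k+1}(e_+)$ contains $x_k(e)^3$. Thus $x_n(e)^2\in\mathcal L$, and $I(x_n(e))=J(x_n(e))$. By (\ref{eq:positive}), some later basis element contains every letter when written at level $n$. So (\ref{eq:IJ}) shows that the set $I(x_n(e))$ is independent of $e$. This finite subset of $H\backslash F_N$ is invariant under a basis of $F_N$. As $H$ has infinite index, it is empty.
\end{proof}

We record how a cyclic word changes between levels $n$ and $n+1$, in either direction. Its active letters divide it into possibly empty \emph{idle segments}. A segment preceded by $a$ is multiplied on the left by $w_n(a)^{\pm1}$, and a segment followed by $b^{-1}$ is multiplied on the right by $w_n(b)^{\mp1}$. A segment between two mutually inverse active letters is nontrivial, and it is replaced by a conjugate. Therefore
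\begin{equation}\label{eq:noactive}
\text{all cancellation takes place inside idle segments.}
\end{equation}
A word with no active letters does not change.

\begin{lemma}\label{lem:nocube}
If $n>n_0$, $g\in H$, and $e$ has index $n-1$, then $W_n(g)$ has no subword $e^{\pm3}$.
\end{lemma}

\begin{proof}
Suppose it does. Inverting $g$ if necessary, we may assume the subword is $e^3$. By (\ref{eq:noactive}), $W_{n-1}(g)$ contains $ewewe$, where $w=w_{n-1}(e)$. So it contains a positive word $e_-^2\,C\,e_-^2$ in which $C$ contains $e$.

Suppose that $k\ge1$ and $W_k(g)$ contains a positive word $f^2Cf^2$, where $f$ has index $k-1$. Put $w=w_{k-1}(f)$, and let $C'$ be $C$ rewritten at level $k-1$. By (\ref{eq:noactive}), $W_{k-1}(g)$ contains $fwfw\,C'fwf$. Hence it contains a positive word $f_-^2\,C''f_-^2$ in which $C''$ contains $C'$. By descending induction, $W_0(g)$ contains $x_{n-1}(e)$. This contradicts Lemma \ref{lem:filling}.
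\end{proof}

\begin{lemma}\label{lem:arational}
For each $v\in\C\setminus\{0\}$, the numbers $\|g\|_{T_v}$ with $1\ne g\in H$ are bounded away from zero. Consequently $T_v$ is free and arational.
\end{lemma}

\begin{proof}
Fix $1\ne g\in H$, and consider the passage from $W_n(g)$ to $W_{n+1}(g)$ for $n>n_0$. For $a$ active, write $w_n(a)=a_-^m\,y$ with $m\ge3$ maximal. Call an occurrence of $a^{\pm1}$ \emph{exceptional} if it is an end of a subword $a\,a_-^r\,a^{-1}$. Here $r\ne0$, and this subword becomes $a\,y^{-1}a_-^r\,y\,a^{-1}$. At any other occurrence of $a^{\pm1}$, at most two letters of the new power $a_-^{\mp m}$ are canceled. This follows from Lemma \ref{lem:nocube} and the fact that $a_-\ne b_-$ for $a\ne b$.

In both cases, reduction only shortens some maximal runs of a single letter of index $n-1$ and its inverse, and no such run disappears. With Lemma \ref{lem:legal}, this gives the following.
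\begin{itemize}
\item[$(*)$] In the image of a legal subword of $W_n(g)$, every subword whose first and last letters have index different from $n-1$ survives in $W_{n+1}(g)$.
\end{itemize}

\noindent\textbf{Claim 1:} For some $n$ with $n_0<n\le n_0+2p$, the word $W_n(g)$ contains $e^{\pm3}$ for some letter $e$.

Let $k>n_0$ be the first step at which $W_k(g)$ has an active letter $a^{\pm1}$. Then $k\le n_0+p$. In the first case of (S2), the word $y$ ends with $a_+^3$, and this cube survives at level $k+1$.

In the second case, $y$ is empty and $m\ge5$. So an occurrence that is not exceptional produces a cube at the next level, while a step in which all occurrences are exceptional leaves the word unchanged. If that happened in all of the steps $k,\dots,k+p-1$, then $W_{k+p-1}(g)=W_k(g)$ would contain $a\,a_-^r\,a^{-1}$. The letters $a_-^{\pm1}$ in this subword are active at step $k+p-1$. They are not exceptional, since $(a_-)_-$ is neither $a$ nor $a_-$. This contradiction proves the claim.

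\medskip
By Lemma \ref{lem:nocube} and $(*)$, the cube from Claim 1 persists until $e$ is active. After that step, at some level $n_1\le n_0+3p$, our word contains $(e\,w^{-1}e\,w^{-1}e)^{\pm1}$, where $w=w_{n_1-1}(e)$.

\medskip
\noindent\textbf{Claim 2:} For all $n\ge n_1$, the word $W_n(g)$ has a legal subword $f^{\pm2}Cf^{\pm2}$, where $f$ has index different from $n-1$ and $C$ contains the word for $x_{n_1}(e)^{\pm1}$ at level $n$.

For $n=n_1$, take $f=e_-$ and one square from each copy of $w^{\mp1}$. Assume the claim for $n$. By $(*)$, the part of the image between the two outermost letters $f^{\pm1}$ survives. If $f$ is idle at step $n$, it is the required word at level $n+1$. If $f$ is active, a copy of $w_n(f)^{\mp1}$ appears between the two letters of each square. Each copy contains $f_-^{\mp2}$, and the image of $C$ lies between the copies. Since $f_-$ does not have index $n$, this proves the claim.

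\medskip
The word for $x_{n_1}(e)$ at level $n$ has $v_n$-length $v_{n_1}(e)$. So Claim 2 and (\ref{eq:Tv}) give
\[
\|g\|_{T_v}\ \ge\ \min\{v_k(f): f\in\A,\ k\le n_0+3p\}\ >\ 0 ,
\]
and this bound is independent of $g$. Thus $H$ acts freely with discrete orbits. The last assertion follows by taking $H$ to be a cyclic subgroup or a proper free factor.
\end{proof}

\begin{lemma}\label{lem:simplex}
For each $v\in\C\setminus\{0\}$ we have $\D(T_v)=\{T_{v'}:v'\in\C\setminus\{0\}\}$.
\end{lemma}

\begin{proof}
It is enough to treat one $v$, which we take in the relative interior of $\C$. Given $v'\in\C\setminus\{0\}$, there is $c>0$ with $cv-v'\in\C$. Then $\|\cdot\|_{T_{v'}}\le c\|\cdot\|_{T_v}$, so $L(T_v)\subseteq L(T_{v'})$. Theorem \ref{thm:BR} gives $T_{v'}\in\D(T_v)$.

Conversely, let $U\in\D(T_v)$, and let $\psi\colon T_v\to U$ be given by Theorem \ref{thm:CHL}. Let $u_n(e)$ be the distance from $\psi(o)$ to $x_n(e)\psi(o)$. The translates of $o$ by the prefixes of a legal word lie in order along a segment, so the same holds for $\psi(o)$. Hence $U$ realizes $u_n$ at level $n$, and $u_n=M_nu_{n+1}$. Therefore $u_0\in\C$, and $U=T_{u_0}$ by Lemma \ref{lem:approx}, (\ref{eq:vol}), and (\ref{eq:Tv}).
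\end{proof}

\section{Unfolding paths with prescribed limit sets}\label{sec:main}

It remains to choose schemes for which $\ol{P(t)}$ accumulates where we want. For Theorem \ref{thm:lowrank}, one block with rapidly growing exponents is enough, as in the examples of \cite{Keane}, \cite{LLR}, and \cite{BGT}.

\begin{proof}[Proof of Theorem \ref{thm:lowrank}]
Take one block, $p=N$, and $\ell_0=(1,\dots,1)$. Put $w_n(a)=a_-^{m_n}a_+^{r}$ with $m_n\ge5$, where $r=0$ if $N=3$ and $r=3$ if $N\ge4$. This is a scheme, because $a_-a_+$ is legal when $N\ge4$. For $N\ge4$ its path is greedy.

Let $\sigma_n$ be the column of $M_{0,n}$ belonging to the letter $a$ active at step $n$. Multiplication by $M_n$ on the right adds $m_n\sigma_n$ to the column of $a_-$ and $r\sigma_n$ to the column of $a_+$. So $\sigma_0,\dots,\sigma_{N-2}$ are linearly independent and do not depend on the exponents, and
\[
\sigma_{n+N-1}=\sigma_{n-1}+m_n\sigma_n+r\sigma_{n+N-2}\qquad(n\ge0),
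\]
where $\sigma_{-1}$ is the standard basis vector of index $N-1$. Also,
\[
P(t_n+s)=P(t_n)+2s\,\sigma_n\quad\text{for }0\le s\le\tau_n,\qquad\text{and}\qquad \tau_n\ge m_n .
\]
The vectors $P(t_n)$ and $\sigma_{n-1},\dots,\sigma_{n+N-2}$ depend only on $m_0,\dots,m_{n-1}$. Given $\epsilon>0$, we can therefore choose the $m_n$ in turn so that both $\ol{\sigma_{n+N-1}}$ and $\ol{P(t_{n+1})}$ are within $2^{-n}\epsilon$ of $\ol{\sigma_n}$.

Then $\ol{\sigma_n}$ converges along each residue class modulo $N-1$. For small $\epsilon$ the limits $V_0,\dots,V_{N-2}\in\C$ are linearly independent. They span the cone $\C$, since for $n\ge N$ every column of $M_{0,n}$ is a nonnegative combination of $\sigma_{n-N},\dots,\sigma_{n-1}$. The accumulation set of $\ol{P(t)}$ is the closed polygon $V_0V_1\cdots V_{N-2}V_0$. This is the whole segment $V_0V_1$ if $N=3$, and a circle if $N\ge4$. Lemmas \ref{lem:limitset}, \ref{lem:arational}, and \ref{lem:simplex} finish the proof.
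\end{proof}

From now on, we fix $d\ge1$ and a continuum $K\subseteq\Delta^d$. Take $p=4$ and $\B=\{0,\dots,d,Y,Z\}$, so that $N=4d+12$. Let $\lambda$ be the positive root of $\lambda^2=5\lambda+1$, and put $\ell_0(B,k)=\lambda^k$ for $k=0,1,2,3$. For the active letter $a=(B,n)$, abbreviate $j=(B,n+1)$, $q=(B,n+2)$, and $h=(B,n+3)$. We allow three kinds of word $w_n(a)$:
\[
h^5j^5\ \ (\text{plain}),\qquad h^3j\,q^5h\,j^5\ \ (\text{fast}),\qquad h^5j'j^4\ \ (\text{crossing to }B'),
\]
where $B'\ne B$ and $j'=(B',n+1)$. None contains $hq$ or $qj$, so (S1) and the first case of (S2) hold. Since
\[
5\lambda^3+5\lambda=4\lambda^3+5\lambda^2+6\lambda=\lambda^4-1,
\]
induction shows that (S4) holds however the words are chosen, with $\tau_n=\lambda^{n+4}-\lambda^n$ and
\begin{equation}\label{eq:lengths}
\ell_n(B,n+k)=\lambda^{n+k}\qquad(k=0,1,2,3).
\end{equation}

A step is \emph{plain} if all its words are plain. We use two kinds of \emph{special} step. In a \emph{boost of $B$}, block $B$ uses the fast word. In a \emph{transfer $B\to B'$}, block $B$ uses the word crossing to $B'$. In both, all other blocks use the plain word.

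At level $n$ we list the letters of each block in the order $(B,n),\dots,(B,n+3)$, which identifies $\R^\A$ with $\R^\B\otimes\R^4$. We order the rows of $M_n$ as at level $n$ and its columns as at level $n+1$. A plain step then has matrix $I\otimes M$, where
\[
M=\begin{pmatrix}5&0&5&1\\1&0&0&0\\0&1&0&0\\0&0&1&0\end{pmatrix}.
\]
A boost of $B$ replaces the first row of the $(B,B)$ submatrix by $(6,5,4,1)$. A transfer $B\to B'$ moves one unit from the top left entry of the $(B,B)$ submatrix to that of the $(B,B')$ submatrix.

The matrix $M$ is primitive, and $M\rho=\lambda\rho$ for $\rho=(\lambda^3,\lambda^2,\lambda,1)^{\mathsf T}$. Let $\pi=(\pi_1,\dots,\pi_4)$ be the positive left eigenvector with $\pi\rho=1$. By the Perron--Frobenius theorem, $(M/\lambda)^L$ tends to the positive projection $\Pi=\rho\pi$. For any $4\times4$ matrix $X$ we have $\Pi X\Pi=(\pi X\rho)\Pi$. So a special step satisfies
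\begin{equation}\label{eq:reduced}
(I\otimes\Pi)\,(M_n/\lambda)\,(I\otimes\Pi)=E\otimes\Pi
\end{equation}
for a $\B\times\B$ matrix $E$. Using $\lambda^3+5\lambda^2-\lambda=10\lambda^2$, we find that multiplication by $E$ on the right changes the columns $s_B$ of a matrix as follows:
\begin{align*}
\text{boost of }B:&\quad s_B\mapsto\theta s_B, &\theta&=1+10\lambda\pi_1>1;\\
\text{transfer }B\to B':&\quad s_B\mapsto(1-\kappa)s_B,\quad s_{B'}\mapsto s_{B'}+\kappa s_B, &\kappa&=\lambda^2\pi_1\in(0,1).
\end{align*}
In particular, $E$ is nonnegative and invertible.

We first solve our problem for these simpler matrices. Given a sequence $E_0,E_1,\dots$ of boosts and transfers, put $Q_l=E_0\cdots E_{l-1}$ and $\C^0=\bigcap_lQ_l\R^\B_{\ge0}$. As in \cite{Mousley}, we trace out the target set by following a dense sequence whose consecutive terms become close.

\begin{lemma}\label{lem:model}
There are a sequence $(E_l)$ of boosts and transfers, linearly independent vectors $V_0,\dots,V_d\in\R^\B_{\ge0}$ of norm one, and a sequence $(c_l)$ in $K$ accumulating on all of $K$, with the following properties. Write $V(c)=\sum_ic(i)V_i$ for $c\in\Delta^d$.
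\begin{enumerate}
\item For $0\le i\le d$ and $X\in\{Y,Z\}$, the transfers $i\to X$ and $X\to i$ occur infinitely often.
\item The cone $\C^0$ is spanned by $V_0,\dots,V_d$.
\item For each $C\ge1$, we have $|\ol{Q_ly}-V(c_l)|\to0$ uniformly over positive vectors $y$ with $\max y\le C\min y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K$ is compact and connected, every point of $K$ begins a finite $\epsilon$-chain in $K$ that is $\epsilon$-dense. Concatenating such chains with $\epsilon\to0$ gives a sequence $(b_m)_{m\ge0}$ in $K$ that accumulates on all of $K$ and has $|b_{m+1}-b_m|\to0$.

We describe the operations by their effect on the columns $s_B$ of $Q_l$, which start as the standard basis vectors. Put $X_m=Y$ for odd $m$ and $X_m=Z$ for even $m$. The operations come in rounds $m=1,2,\dots$, and round $m$ has three phases.
\begin{enumerate}
\item[(a)] Boost $X_{m-1}$ a number of times to be specified below.
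\item[(b)] For each $i=0,\dots,d$, boost $i$ until $|s_{X_m}|\le4^{-m}|s_i|$, and then transfer $X_m\to i$.
\item[(c)] Use boosts of $0,\dots,d$ and at least one transfer $i\to X_m$ for each $i$ to achieve
\begin{equation}\label{eq:mix}
\Big|\ol{s_{X_m}}-\sum_ib_m(i)\,\ol{s_i}\Big|\le4^{-m}.
\end{equation}
\end{enumerate}

To carry out (c), let $r_i$ be the value of $|s_i|$ when this phase begins. After each transfer $i\to X_m$, boost $i$ just often enough to restore $|s_i|\ge r_i$. The direction $\ol{s_i}$ does not change, and each transfer adds to $s_{X_m}$ a multiple of $\ol{s_i}$ of norm between $\kappa r_i$ and $\kappa\theta r_i$. Given $\Lambda>0$, stop as soon as the total norm added from $i$ exceeds $\Lambda b_m(i)$. When this has been done for every $i$, the vector $s_{X_m}$ differs from $\Lambda\sum_ib_m(i)\ol{s_i}$ by an amount bounded independently of $\Lambda$. So (\ref{eq:mix}) holds for large $\Lambda$.

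Phases (b) and (c) do not involve the column $s_{X_{m-1}}$, and phase (a) changes no other column. We may therefore choose the number of boosts in (a) last. We take it so large that, from the start of (b) to the end of (c),
\begin{equation}\label{eq:hidden}
|s_B|\le4^{-m}|s_{X_{m-1}}|\qquad\text{for all }B\ne X_{m-1}.
\end{equation}

Property 1 is built into the construction. For $0\le i\le d$, the direction $\ol{s_i}$ changes only once in round $m$, and by at most $2\cdot4^{-m}$. So it converges to a vector $V_i$ within $2/3$ of the $i$th standard basis vector in the $\ell^1$-norm. Such vectors are linearly independent.

By (\ref{eq:mix}), at the end of round $m$ we have $\ol{s_{X_m}}=V(b_m)+o(1)$. This direction stays the same until phase (b) of round $m+2$. So at the end of round $m$, all the normalized columns are within $o(1)$ of $V(\Delta^d)$. The cones $Q_l\R^\B_{\ge0}$ are closed and nested and contain each $V_i$, so property 2 follows.

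Finally, put $c_l=b_{m-1}$ when $E_l$ belongs to round $m$. During phases (b) and (c), the column $s_{X_{m-1}}$ has direction $V(b_{m-1})+o(1)$, and the others are negligible by (\ref{eq:hidden}). During phase (a), the columns $s_{X_{m-1}}$ and $s_{X_{m-2}}$ both have direction $V(b_{m-1})+o(1)$, since $|b_{m-1}-b_{m-2}|\to0$. The remaining columns are negligible compared with $s_{X_{m-2}}$, by (\ref{eq:hidden}) for round $m-1$. As $Q_ly=\sum_By(B)s_B$, this proves property 3.
\end{proof}

We turn the sequence $(E_l)$ into a scheme. \emph{Stage} $l$ consists of $L_l$ plain steps, the special step corresponding to $E_l$, and $L_l$ more plain steps. Property 1 gives (S3). Let $n_l$ be the level at which stage $l$ begins, and put
\[
A_l=\lambda^{-(2L_l+1)}M_{n_l,n_{l+1}},\qquad \widehat Q_l=A_0\cdots A_{l-1}=\lambda^{-n_l}M_{0,n_l}.
\]
Since $\Pi$ is positive, we can choose $L_l$ so that $(M/\lambda)^{L_l}\approx_{2^{-l-1}}\Pi$. Then $A_l\approx_{2^{-l}}E_l\otimes\Pi$ by (\ref{eq:reduced}). With $\eta_k=2^{1-k}$, it follows that
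\begin{equation}\label{eq:tail}
A_k\cdots A_{l-1}\ \approx_{\eta_k}\ (Q_k^{-1}Q_l)\otimes\Pi\qquad\text{for all }l>k.
\end{equation}
The next lemma shows that these errors amount to a linear change of coordinates. For $u\in\R^\B\otimes\R^4$ we write $\pi u$ for $(I\otimes\pi)u\in\R^\B$.

\begin{lemma}\label{lem:compare}
There is a linear bijection $\Phi\colon\C^0\to\C$ with the following property. If $l_r\to\infty$, $u_r\ge0$, and $Q_{l_r}\pi u_r\to z$, then $\widehat Q_{l_r}u_r\to\Phi(z)$.
\end{lemma}

\begin{proof}
Define linear maps $\Phi_k(z)=\widehat Q_k\big((Q_k^{-1}z)\otimes\rho\big)$. By (\ref{eq:tail}),
\begin{equation}\label{eq:compare}
\widehat Q_lu\ \approx_{\eta_k}\ \Phi_k(Q_l\pi u)\qquad\text{for all }l>k\text{ and }u\ge0.
\end{equation}
For $z\in\C^0$, the choice $u=(Q_l^{-1}z)\otimes\rho$ gives $\Phi_l(z)\approx_{\eta_k}\Phi_k(z)$. Hence $\Phi(z)=\lim_l\Phi_l(z)$ exists, is linear in $z$, and lies in $\C$.

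Suppose $Q_{l_r}\pi u_r\to z$ as in the statement. Then $z\in\C^0$. By (\ref{eq:compare}) the sequence $\widehat Q_{l_r}u_r$ is bounded, and each of its limit points $v$ satisfies $v\approx_{\eta_k}\Phi_k(z)$ for every $k$. So $v=\Phi(z)$.

To see that $\Phi$ is onto, let $v\in\C$ and put $u_l=\widehat Q_l^{-1}v\ge0$. By (\ref{eq:compare}) with $k=0$, the vectors $Q_l\pi u_l$ are bounded. If $z$ is a limit point, the previous paragraph gives $v=\Phi(z)$.

To see that $\Phi$ is injective, apply (\ref{eq:tail}) to $(Q_l^{-1}z)\otimes\rho$ and let $l\to\infty$. This gives $\widehat Q_k^{-1}\Phi(z)\approx_{\eta_k}(Q_k^{-1}z)\otimes\rho$. If $\Phi(z)=\Phi(z')$, then $Q_k^{-1}z\approx_{2\eta_k}Q_k^{-1}z'$. Multiplying by $Q_k$ gives $z\approx_{2\eta_k}z'$ for every $k$, so $z=z'$.
\end{proof}

Lemmas \ref{lem:model} and \ref{lem:compare} now give Theorem \ref{thm:main} in the following form. A sum of trees denotes the tree whose length function is the sum.

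\begin{theorem}\label{thm:restated}
The unfolding path of the scheme above is greedy, and every immersed loop in $G_t$ has length at least $\vol(G_t)/(N\lambda^4)$. There are free arational trees $T_0,\dots,T_d$ with linearly independent length functions such that
\[
\iota(c)=\big[c(0)T_0+\dots+c(d)T_d\big]
\]
maps $\Delta^d$ onto the simplex of length measures on $T_0$, and the limit set of the path is $\iota(K)$.
\end{theorem}

\begin{proof}
The path is greedy by Lemma \ref{lem:path}. Let $t_n\le t\le t_{n+1}$. A loop is at least as long in $G_t$ as in $G_{t_n}$. So by (\ref{eq:lengths}) it has length at least $\lambda^n$, while $\vol(G_t)\le N\lambda^{n+4}$.

Put $T_i=T_{\Phi(V_i)}$. By property 2 of Lemma \ref{lem:model} and by Lemma \ref{lem:compare}, the vectors $\Phi(V_i)$ are linearly independent and span the cone $\C$. The map $v\mapsto T_v$ is linear and injective, so $\iota(c)=[T_{\Phi(V(c))}]$. The assertions about the trees and the image of $\iota$ follow from Lemmas \ref{lem:arational} and \ref{lem:simplex}.

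It remains to find the limit set. Given $t$, define $n$ and $l=l(t)$ by $t_n\le t<t_{n+1}$ and $n_l\le n<n_{l+1}$. Then $P(t)$ is a multiple of $\widehat Q_lu$, where $u=M_{n_l,n}u(t)$. Let $\mathbf 1\in\R^\B$ be the vector of ones. The entries of $u(t)$ lie between $\lambda^n$ and $2\lambda^{n+4}$, so $u(t)$ is within a fixed factor of $\lambda^n\,\mathbf 1\otimes\rho$. The vector $\mathbf 1\otimes\rho$ is an eigenvector of every plain step. The product $M_{n_l,n}$ contains at most one special step, and such a step multiplies each entry of $\mathbf 1\otimes\rho$ by a number in $[\lambda,2\lambda]$. Hence $\max\pi u\le C\min\pi u$ for a constant $C$ independent of $t$.

Rescale $u$ so that $|Q_l\pi u|=1$. By property 3 of Lemma \ref{lem:model}, $|Q_l\pi u-V(c_l)|\to0$ as $t\to\infty$. So along any sequence of times tending to infinity with $c_{l(t)}\to c$, Lemma \ref{lem:compare} gives
\[
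\ol{P(t)}\ \longrightarrow\ \ol{\Phi(V(c))}.
\]
Every sequence of times tending to infinity has a subsequence of this kind with $c\in K$, and every $c\in K$ arises in this way. By Lemma \ref{lem:limitset}, the limit set is $\iota(K)$.
\end{proof}

\end{document}
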